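\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SN}{\mathfrak{S}_n}
\newcommand{\BN}{\mathfrak{B}_n}
\newcommand{\Phib}{\overline{\Phi}}

\title[Rigidity characters by a parity argument]{Rigidity characters of the
Grothendieck--Teichm\"uller group by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.} Nous red\'emontrons bri\`evement les quatre
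th\'eor\`emes de Marin sur les caract\`eres de rigidit\'e de $GT_1(\kk)$.
L'ind\'ependance alg\'ebrique des caract\`eres de Burau s'obtient sans calculer
leurs valeurs~: elle vient de ce que le carr\'e d'une fonction m\'eromorphe est
d'ordre pair en tout point.

\bigskip

\noindent{\bf Abstract.} We give short proofs of Marin's four theorems on the
rigidity characters of $GT_1(\kk)$. The algebraic independence of the Burau
characters is obtained without computing their values: it comes from the fact
that the square of a meromorphic function has even order at every point.
Neither the hypergeometric function nor the Gamma function is used.

\section{Introduction}

Let $\kk$ be a field of characteristic $0$, $A=\kk[[h]]$ and $K=\kk((h))$. An
associator $\Phi\in\Ass_\lambda(\kk)$, $\lambda\neq0$, in the sense of Drinfeld
\cite{Dr} turns a representation $\rho$ of the algebra $\BN(\kk)$ of
infinitesimal braids into a representation $R=\widehat\Phi(\rho)$ of the braid
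group $B_n$ over $K$. An element $g$ of the Grothendieck--Teichm\"uller group
$GT_1(\kk)$ twists $R$ into another representation $g.R$. Marin \cite{M1} calls
$R$ and $\rho$ \emph{GT-rigid} when $R$ is absolutely irreducible and isomorphic
to all its twists. The equation $g.R=Q_R(g)^{-1}R\,Q_R(g)$ then defines a
projective representation $Q_R$ of $GT_1(\kk)$.

Our purpose is to simplify the proofs of the main results of \cite{M1}, which
are Theorems A to D below. We write $P_n$ for the pure braid group and
$\Gamma_l$ for the absolute Galois group of $\Q(\mu_{l^\infty})$. One calls
$\rho$ \emph{aggregating} if the images of the elements $Y_2,\dots,Y_n$ (see
2.1) generate the algebra of all diagonal matrices.

\begin{thA}
Let $\rho$ be absolutely irreducible, GT-rigid and aggregating, and let
$R=\widehat\Phi(\rho)$. The projective representation $Q_R$ is continuous
whenever $\kk$ is a topological field. It is trivial if and only if
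$R([P_n,P_n])=\{1\}$. For $\kk=\Q_l$, both assertions also hold for its
pull-back to $\Gamma_l$.
\end{thA}

(The introduction of the arXiv version of \cite{M1} has ``non triviale'' here.
This is a misprint: the above is what its Proposition 3 asserts.)

Every representation of $\SN$ extends to $\BN(\kk)$ by $t_{ij}\mapsto2(i\ j)$.
These extensions are the \emph{infinitesimal representations} of the
Iwahori--Hecke algebra $H_n(q)$, where $q=e^{\lambda h}$. Put
$[d]=(q^d-q^{-d})/(q-q^{-1})$ and $\Phib(x,y)=\Phi(-x,-y)$. The associator
$\Phi$ is \emph{even} if $\Phib=\Phi$.

\begin{thB}
Let $\rho$ be an infinitesimal representation of $H_n(q)$, written in Young's
orthogonal basis, and let $\Phi$ be even. The Artin generators act in
$\widehat\Phi(\rho)$ by blocks $(q)$, $(-q^{-1})$ and, for axial distance $d$,
\[
\frac1{[d]}\begin{pmatrix}-q^{-d}&\sqrt{[d+1][d-1]}\\
\sqrt{[d+1][d-1]}&q^d\end{pmatrix}.
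\]
If $\kk\subset\R$, this representation is unitary for the involution
$h\mapsto-h$.
\end{thB}

For the reduced Burau representation one has
$Q_R=\diag(1,\chi_2,\chi_2\chi_3,\dots)$, where the characters
$\chi_d:GT_1(\kk)\to A^\times$ do not depend on $n$.

\begin{thC}
The $\chi_d$, $d\geq2$, are algebraically independent over $K$, even after
restriction to $GT_1(\Q)$. For every irreducible representation $R$ of
$H_n(q)$, the characters into which $Q_R$ splits are the monomials in the
$\chi_d$ given by formula \eqref{chiT}.
\end{thC}

When these characters are pairwise distinct, $Q_R$ is said to be
\emph{without resonances}.

\begin{thD}
If $R$ corresponds to the partition $\alpha$, then $Q_R$ is without resonances
exactly when $\alpha$ is a hook or $\alpha=[2,2]$.
\end{thD}

The longest proof in \cite{M1} is that of the independence in Theorem C. It
uses Gonz\'alez-Lorca's evaluation \cite{Go} of the Knizhnik--Zamolodchikov
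associator $\Phi_{KZ}$ on $2\times2$ matrices, which rests on hypergeometric
connection formulas. The resulting Gamma factors are expanded in odd zeta
values. A topological density theorem then brings the conclusion from $\C$ to
$\Q$, by way of a quadratic field and of $\Q_l$. The later account \cite{M3}
quotes the same evaluation. Gamma function formulas are now known for all
associators, by Enriquez \cite{En} (after Deligne and Terasoma) in the
metabelian quotient and by Furusho \cite[Theorem 3.3]{Fu} on $2\times2$
matrices.

Such formulas say more than Theorem C, but they are not needed for it. Let $g_0$
send $\Phib_{KZ}$ to $\Phi_{KZ}$. Transposing one $2\times2$ matrix shows that
\[
\chi_d(g_0)=\frac{(\text{a meromorphic function of }h)^2}
{\sinh((d+1)h)\,\sinh((d-1)h)} .
\]
The denominators are independent modulo squares, since each has a simple zero
at which the preceding ones do not vanish. The descent to $\Q$ is just the
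Zariski density of rational points in a unipotent group. As for Theorem A, the
semisimplicity theorem from \cite{M2} and the structure theory of Lie algebras
used in \cite{M1} are replaced by the remark that $\rho(t_{12})$ is diagonal.

Several elementary steps are taken from \cite{M1}, and are proved again here:
reading continuity on matrix entries, testing triviality in degree $3$, the
case $l=2$ of Lemma \ref{cubic}, the monomials \eqref{chiT} and the resonance in
shape $[3,2]$. The transposition is also Marin's. He applies it to even
associators, and the point is to apply it to all of them. Lemma \ref{mero} is
the classical method of Frobenius. We take for granted Drinfeld's basic results
(2.2) and Young's forms (4.1). For the Galois assertion only, we use the
theorems on the Soul\'e character $\kappa_3$ stated in 2.3, as \cite{M1} does.

Section 2 collects the preliminaries. Theorem A is proved in section 3
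(Propositions \ref{cont} and \ref{triv}), Theorem B in 4.2, Theorem C in 4.4
(Propositions \ref{monom} and \ref{indep}) and Theorem D in 4.5.

\section{Preliminaries}

\subsection{Braids and infinitesimal braids}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$, and
$s_r=(r\ \,r+1)$ their images in $\SN$. Define pure braids by $\delta_1=1$ and
$\delta_{r+1}=\sigma_r\delta_r\sigma_r$. The algebra $\BN(\kk)$ is generated by
$\kk\SN$ and elements $t_{ij}=t_{ji}$, $i\ne j$, with relations
\[
st_{ij}s^{-1}=t_{s(i)s(j)},\qquad[t_{ij},t_{kl}]=0,\qquad
[t_{ij},t_{ik}+t_{jk}]=0
\]
for $s\in\SN$ and distinct indices. Put $Y_r=\sum_{i<r}t_{ir}$. Once a
representation $\rho:\BN(\kk)\to M_N(\kk)$ is fixed, we use the same letters for
these elements and for their images.

\subsection{Associators and the group $GT_1(\kk)$}

If $\Phi\in\Ass_\lambda(\kk)$, then $\Phi(x/\lambda,y/\lambda)\in\Ass_1(\kk)$,
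and the corresponding representations differ by the substitution
$h\mapsto\lambda h$. We therefore assume $\lambda=1$.

Elements of $GT_1(\kk)$ are written in logarithmic variables: our $g(x,y)$ is
Drinfeld's $f(e^x,e^y)$. Thus associators and elements of $GT_1(\kk)$ are both
exponentials of Lie series in $x,y$ without linear term. Such a series equals
$1$ on commuting arguments, and is unchanged when a central element is added to
an argument. If $\kk$ is topological, spaces of power series carry the topology
of coefficientwise convergence. We use the following facts from
\cite[\S\S2, 4, 5]{Dr}.

\smallskip
(a) For $\Phi\in\Ass_1(\kk)$, the representation $R=\widehat\Phi(\rho)$ is
defined by
\begin{equation}\label{rep}
R(\sigma_r)=F_r^{-1}\,s_re^{ht_{r,r+1}/2}\,F_r,\qquad
F_r=\Phi(hY_r,ht_{r,r+1}).
\end{equation}
The hexagon equation gives $R(\delta_r)=e^{hY_r}$ (see also \cite[\S2.4]{M2}).

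\smallskip
(b) The set $\Ass_1(\Q)$ is not empty, and $\Ass_1(\kk)$ is stable under
$\Phi\mapsto\Phib$. The group $GT_1(\kk)$ acts simply transitively on
$\Ass_1(\kk)$ by $g.\Phi=\Phi\,g(x,\Phi^{-1}y\Phi)$. The twist of $R$ is
defined by
\begin{equation}\label{twist}
(g.R)(\sigma_r)=G_r^{-1}R(\sigma_r)G_r,\qquad
G_r=g\bigl(\log R(\delta_r),\log R(\sigma_r^2)\bigr).
\end{equation}
Comparison with \eqref{rep} shows that
$g.\widehat\Phi(\rho)=\widehat{g.\Phi}(\rho)$.

\smallskip
(c) Let $W_0\sim z^x$ at $0$ and $W_1\sim(1-z)^y$ at $1$ be the normalized
solutions on $0<z<1$ of $W'=\bigl(\frac xz+\frac y{z-1}\bigr)W$. Then
$\Phi_{KZ}(2\pi\ii x,2\pi\ii y)=W_1^{-1}W_0$ defines an element $\Phi_{KZ}$ of
$\Ass_1(\C)$. Its coefficient of $x^2y$ is $-\zeta(3)/(2\pi\ii)^3\neq0$.

\smallskip
(d) $GT_1$ is a pro-unipotent group scheme over $\Q$.

\smallskip
We define $g_0\in GT_1(\C)$ by $g_0.\Phib_{KZ}=\Phi_{KZ}$.

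\begin{lemma}\label{dense}
A rational polynomial in the coefficients of $g$ which vanishes on $GT_1(\Q)$
vanishes on $GT_1(\C)$.
\end{lemma}
\begin{proof}
By (d) it factors through a unipotent algebraic quotient $U$ of $GT_1$. The
exponential identifies $U$ with the affine space $\operatorname{Lie}U$, and
shows that $GT_1(\Q)\to U(\Q)$ is onto. A polynomial vanishing at all rational
points of an affine space is zero.
\end{proof}

\subsection{Degree 3 and the Soul\'e character}

If $a[x,y]$ is the quadratic term of $g\in GT_1(\kk)$, the hexagon equation in
degree $2$ reads $3a=0$. The equation $g(x,y)g(y,x)=1$ then makes the cubic term
antisymmetric in $x,y$. Hence, modulo terms of degree at least $4$,
\[
g\equiv1+\cc(g)\,w,\qquad w=[x,[x,y]]-[y,[y,x]]=[x+y,[x,y]],
\]
for some $\cc(g)\in\kk$.

There is a continuous homomorphism $\Gamma_l\to GT_1(\Q_l)$,
$\tau\mapsto g_\tau$ \cite{Dr,Ih}. The Soul\'e character
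$\kappa_3:\Gamma_l\to\mathbb Z_l$ is, modulo $l^m$, the Kummer character of the
$l^m$-th roots of $\prod_a(\zeta^a-1)^{a^2}$. Here $\zeta=e^{2\pi\ii/l^m}$, and
the product is over $0<a<l^m$ prime to $l$. We quote two theorems. First, the
formula of Anderson, Coleman and Ihara--Kaneko--Yukinari (see \cite{Ih}) says in
degree $3$ that $\cc(g_\tau)=\pm\kappa_3(\tau)/(2(l^2-1))$, the sign depending
on conventions. Second, $\kappa_3\neq0$ for odd $l$, by Soul\'e \cite{So,IS}.

\begin{lemma}\label{cubic}
The function $\cc$ is not identically zero on $GT_1(\Q)$, nor on the image of
$\Gamma_l$ for any prime $l$.
\end{lemma}
\begin{proof}
By (c), $\Phi_{KZ}$ and $\Phib_{KZ}$ differ in degree $3$. So $\cc(g_0)\neq0$,
and Lemma \ref{dense} gives the first assertion. For the second, only $l=2$
remains. Modulo $4$, $\kappa_3$ is then the Kummer character of the fourth roots
of $(\ii-1)(-\ii-1)=2$. It is non-trivial, because the splitting field of
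$X^4-2$ is not abelian over $\Q$.
\end{proof}

\section{Action of $GT_1(\kk)$ on the representations of $B_n$}

In this section $\rho$ is GT-rigid and aggregating, and $R=\widehat\Phi(\rho)$.

\subsection{Characters and continuity}

\begin{prop}\label{cont}
There are characters $a_1=1,a_2,\dots,a_N:GT_1(\kk)\to A^\times$ such that
$Q_R$ is the class of $\diag(a_1,\dots,a_N)$. They are continuous if $\kk$ is a
topological field.
\end{prop}
\begin{proof}
By Schur's lemma $Q_R(g)\in PGL_N(K)$ is well defined. It is multiplicative in
$g$, because \eqref{twist} commutes with conjugation. Both $R$ and $g.R$ send
$\delta_r$ to $e^{hY_r}$, and the joint eigenspaces of these matrices are the
coordinate lines. So $Q_R(g)$ is diagonal, and normalizing its first entry gives
characters $a_j$ with values in $K^\times$.

By irreducibility, for each $j$ there is $b\in B_n$ with $R(b)_{1j}\neq0$. Then
\[
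a_j(g)=(g.R)(b)_{1j}\,/\,R(b)_{1j}.
\]
The numerator lies in $A$, so the valuation of $a_j(g)$ is bounded below. Being
a homomorphism to $\mathbb Z$, this valuation is zero. By \eqref{twist}, each
coefficient of $a_j(g)$ is a polynomial in finitely many coefficients of $g$,
hence is continuous.
\end{proof}

\subsection{Triviality}

\begin{prop}\label{triv}
If $R(P_n)$ is abelian, then $Q_R$ is trivial. Conversely, if $Q_R(g)=1$ for a
single $g$ with $\cc(g)\neq0$, then $R(P_n)$ is abelian.
\end{prop}
\begin{proof}
If $R(P_n)$ is abelian, all the $G_r$ in \eqref{twist} equal $1$.

For the converse we may assume $n\geq3$. Put $u=t_{12}$, $u'=t_{13}$,
$v=t_{23}$ and $C=[u,v]$. The hypothesis implies that
$G_2=1+\cc(g)h^3[u+v,C]+O(h^4)$ commutes with $R(\sigma_2)=s_2+O(h)$. Hence
$s_2$ commutes with $[u+v,C]$. Conjugation by $s_2$ fixes $v$, sends $u$ to
$u'$, and sends $C$ to $[u',v]=-C$. As $u+u'+v$ commutes with $u$ and $v$, we
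get
\[
0=[u+v,C]+[u'+v,C]=[v,C]=-(\ad v)^2(u).
\]
Now $v$ is conjugate to the diagonal matrix $t_{12}=Y_2$. So $\ad v$ is
diagonalizable, and $[u,v]=0$.

By symmetry under $\SN$, all the $t_{ij}$ commute. The matrices $e^{ht}$, for
$t$ in their $\kk$-linear span, thus form an abelian group $E$ normalized by
$\SN$. Formula \eqref{rep} becomes $R(\sigma_r)=s_re^{ht_{r,r+1}/2}\in s_rE$,
whence $R(P_n)\subset E$.
\end{proof}

Theorem A follows from Propositions \ref{cont} and \ref{triv} and
Lemma \ref{cubic}.

\section{Hecke algebra and characters of $GT_1(\kk)$}

\subsection{Infinitesimal representations}

We recall Young's description of the absolutely irreducible representation of
$\SN$ attached to a partition $\alpha$ (see e.g.\ \cite{OV}). The parts of
$\alpha$ are drawn as rows, from top to bottom; they are columns in \cite{M1}.
The standard tableaux $T$ of shape $\alpha$ form a basis. The element
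$\sum_{i<r}(i\ r)$ multiplies $T$ by the content $c_r(T)$, that is, the column
index of $r$ minus its row index. The contents determine $T$.

If $r$ and $r+1$ share a row or a column of $T$, then $s_rT=T$ or $s_rT=-T$
respectively. The other tableaux come in pairs $(T,T')$ exchanged by swapping
$r$ and $r+1$. We order each pair so that $d=c_r(T)-c_{r+1}(T)\geq2$, and call
$d$ its axial distance. On the basis $(T,T')$, the matrix $S_d$ of $s_r$ is
\[
\frac1d\begin{pmatrix}-1&d+1\\d-1&1\end{pmatrix}\qquad\text{or}\qquad
\frac1d\begin{pmatrix}-1&\sqrt{d^2-1}\\\sqrt{d^2-1}&1\end{pmatrix}
\]
in the seminormal or the orthogonal form. These differ by a diagonal change of
basis. For the second, the square roots are adjoined to $\kk$ if necessary.

Let $\rho$ be the extension given by $t_{ij}\mapsto2(i\ j)$. It is aggregating,
since $Y_rT=2c_r(T)T$. The representation $R=\widehat\Phi(\rho)$ is absolutely
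irreducible, since its reduction modulo $h$ is. The lines and planes above are
stable under $s_r$, $t_{r,r+1}=2s_r$ and $Y_r$, hence under $R(\sigma_r)$. On
the lines, $R(\sigma_r)$ is $q=e^h$ or $-q^{-1}$. On a plane, $Y_r$ and
$Y_{r+1}$ act as $c+\eta_d$ and $c-\eta_d$, where $c$ is a scalar and
$\eta_d=\diag(d,-d)$. So $R(\sigma_r)$ acts there by
\begin{equation}\label{block}
M_d(\Phi)=F^{-1}S_de^{hS_d}F,\qquad F=\Phi(h\eta_d,2hS_d).
\end{equation}
This matrix has eigenvalues $q$ and $-q^{-1}$. Thus $R$ is the irreducible
representation attached to $\alpha$ of
$H_n(q)=KB_n/\bigl((\sigma_1-q)(\sigma_1+q^{-1})\bigr)$.

\subsection{Transposition and even associators}

Put
\[
\beta_d(\Phi)=M_d(\Phi)_{12}\,/\,(S_d)_{12}\ \in\ 1+hA .
\]
This ratio is insensitive to diagonal changes of basis, so it is the same in
both of Young's forms.

\begin{prop}\label{transp}
For every $\Phi\in\Ass_1(\kk)$, the diagonal entries of $M_d(\Phi)$ are
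$-q^{-d}/[d]$ and $q^d/[d]$, and the product of the two other entries is
$[d+1][d-1]/[d]^2$. Moreover,
\begin{equation}\label{norm}
\beta_d(\Phi)\,\beta_d(\Phib)=\frac{d^2}{d^2-1}\cdot
\frac{\sinh((d+1)h)\,\sinh((d-1)h)}{\sinh^2(dh)} .
\end{equation}
\end{prop}
\begin{proof}
Every $d\geq2$ occurs as an axial distance, for instance in shape $[d,1]$.
Write $M=M_d(\Phi)$ and $\Delta=\diag(q^d,q^{-d})$. The relation
$\delta_{r+1}=\sigma_r\delta_r\sigma_r$ gives $M\Delta M=\Delta^{-1}$. Since
$M^{-1}=M-(q-q^{-1})$, this means
\[
M\Delta=\Delta^{-1}\bigl(M-(q-q^{-1})\bigr),
\]
from which the diagonal entries are read off. As $\det M=-1$, we get
$M_{12}M_{21}=1-[d]^{-2}=[d+1][d-1]/[d]^2$.

Now use the orthogonal form, in which $S_d$ and $\eta_d$ are symmetric. The map
$X\mapsto-{}^tX$ is a Lie algebra automorphism and $\log\Phi$ is a Lie series.
Hence ${}^tF^{-1}=\Phib(h\eta_d,2hS_d)$, and \eqref{block} gives
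\begin{equation}\label{sym}
{}^tM_d(\Phi)=M_d(\Phib).
\end{equation}
Therefore $M_{12}M_{21}=\frac{d^2-1}{d^2}\,\beta_d(\Phi)\beta_d(\Phib)$, which
is \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $\rho$ irreducible. If $\Phi$ is even, $M=M_d(\Phi)$ is symmetric
by \eqref{sym}. Proposition \ref{transp} then gives the stated matrix, the
square root being the one with constant term $\sqrt{d^2-1}$. The involution
$\varepsilon:h\mapsto-h$ fixes $[d]$ and this root, and inverts $q$. Thus
${}^t\varepsilon(M)=M^{-1}$, and the same holds for the blocks of size one. So
${}^t\varepsilon(R(b))=R(b)^{-1}$ for all $b\in B_n$, which is unitarity in the
sense of \cite{M1,M2}.
\end{proof}

\subsection{The KZ associator}

For Theorem C we need only the following qualitative property.

\begin{lemma}\label{mero}
For $X,Y\in M_N(\C)$, the entries of $\Phi_{KZ}(hX,hY)$ are the Taylor series at
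$0$ of meromorphic functions on $\C$. Hence so is $\beta_d(\Phi_{KZ})$.
\end{lemma}
\begin{proof}
In the notation of 2.2(c), we have $W_0=P(x,y;z)z^x$ and
$W_1=P(y,x;1-z)(1-z)^y$. Here $P=\sum_mP_mz^m$ is determined by the differential
equation:
\[
P_0=1,\qquad(m-\ad x)P_m=-y\,(P_0+\dots+P_{m-1}).
\]
Taking $z=1/2$ gives
\[
\Phi_{KZ}(2\pi\ii x,2\pi\ii y)=2^y\,P(y,x;\tfrac12)^{-1}P(x,y;\tfrac12)\,2^{-x}.
\]
It is thus enough to treat $P(hX,hY;\frac12)$, which equals $1$ at $h=0$.

After this substitution, the $P_m$ are rational functions of $h$, regular at
$0$. Fix a disc $|h|\leq a$, an operator norm, and an integer
$m_0\geq4a(\|X\|+\|Y\|)$. Choose a polynomial $p(h)$ with $p(0)\neq0$ which
clears the denominators of $P_0,\dots,P_{m_0}$. For $m>m_0$, the operator
$m-h\ad X$ is invertible on the disc, with inverse of norm at most $2/m$. By
induction, no $pP_m$ has a pole on the disc, and the sums
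$\Sigma_m=\sum_{j\leq m}\sup_{|h|\le a}\|pP_j\|$ satisfy
\[
\Sigma_m\leq\bigl(1+2a\|Y\|/m\bigr)\Sigma_{m-1}\leq\tfrac32\,\Sigma_{m-1}
\qquad(m>m_0).
\]
So $\sum_m2^{-m}pP_m$ converges uniformly on the disc. Its sum is holomorphic
inside, with Taylor series $p(h)P(hX,hY;\frac12)$. As $a$ is arbitrary, the
first assertion follows. The second follows from \eqref{block}.
\end{proof}

\subsection{Characters}

Fix $\Phi\in\Ass_1(\kk)$ and put
$\chi_d(g)=\beta_d(g.\Phi)/\beta_d(\Phi)\in1+hA$. An \emph{inversion} of a
standard tableau $T$ is a pair $i<j$ such that $j$ lies in a strictly higher row
than $i$. Then $j$ also lies strictly to the right of $i$, so
$c_j(T)-c_i(T)\geq2$. Define
\begin{equation}\label{chiT}
\chi_T=\prod_{\text{inversions }i<j}\chi_{c_j(T)-c_i(T)} .
\end{equation}

\begin{prop}\label{monom}
The representation $R$ attached to $\alpha$ is GT-rigid, and $Q_R$ is the class
of $\diag(\chi_T)_T$. The $\chi_d$ are characters, and do not depend on $\Phi$.
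\end{prop}
\begin{proof}
Let $(T,T')$ be a pair of axial distance $d$. Passing from $T$ to $T'$ creates
the inversion $(r,r+1)$, and preserves the order of the entries in every other
pair of cells. So $\chi_{T'}=\chi_T\chi_d$. Conjugation by $\diag(\chi_T(g))$
therefore multiplies the upper right entry of $M_d(\Phi)$ by $\chi_d(g)$, and
divides the lower left one by it. By Proposition \ref{transp}, the result is
$M_d(g.\Phi)$. This proves the first assertion.

As a ratio of two diagonal entries of $Q_R$, for a suitable $\alpha$, $\chi_d$
is a character. Replacing $\Phi$ by $g'.\Phi$ replaces $\chi_d(g)$ by
$\chi_d(gg')/\chi_d(g')=\chi_d(g)$.
\end{proof}

For the Burau shape $[2,1^{n-2}]$, the tableau with first row $1,j$ has
$\chi_T=\chi_2\cdots\chi_{j-1}$. So our $\chi_d$ are those of the introduction.
The next proposition completes the proof of Theorem C.

\begin{prop}\label{indep}
No finite product $\prod_d\chi_d^{m_d}$, with integers $m_d$ not all zero, is
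trivial on $GT_1(\Q)$. Consequently the $\chi_d$ are algebraically independent
over $K$ as functions on $GT_1(\Q)$.
\end{prop}
\begin{proof}
Suppose that such a product is trivial. The group $1+hA$ is torsion-free, so we
may divide the $m_d$ by their greatest common divisor. Some $m_d$ is then odd.
Let $D$ be the largest index for which this happens.

Computing with a rational associator, we see that the coefficients of
$\chi_d(g)^{\pm1}$ are rational polynomials in those of $g$. By
Lemma \ref{dense}, the relation holds at $g_0\in GT_1(\C)$. Computing now with
$\Phib_{KZ}$, we get from \eqref{norm}
\[
\chi_d(g_0)=\frac{\beta_d(\Phi_{KZ})}{\beta_d(\Phib_{KZ})}
=\frac{f_d(h)^2}{\sinh((d+1)h)\,\sinh((d-1)h)},
\]
where $f_d=\frac{\sqrt{d^2-1}}d\sinh(dh)\,\beta_d(\Phi_{KZ})$ is a non-zero
meromorphic function on $\C$ by Lemma \ref{mero}. Hence
\[
\prod_d\bigl(\sinh((d+1)h)\,\sinh((d-1)h)\bigr)^{m_d}
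=\Bigl(\prod_df_d^{m_d}\Bigr)^2
\]
near $0$, and therefore on all of $\C$.

Consider the order of the left side at $h=\pi\ii/(D+1)$. The factors with $d<D$
contribute $0$. The factor $d=D$ contributes $m_D$, which is odd. The factors
with $d>D$ contribute even numbers, since their exponents are even. The total is
odd, whereas the right side has even order. This contradiction proves the first
assertion.

Distinct monomials in the $\chi_d$ are thus distinct characters
$GT_1(\Q)\to K^\times$. By Dedekind's lemma they are linearly independent
over $K$.
\end{proof}

\subsection{Resonances}

\begin{proof}[Proof of Theorem D]
By Proposition \ref{indep}, two monomials \eqref{chiT} define the same character
if and only if they have the same exponents.

Let $\alpha$ be a hook, and name its cells by their contents $-b,\dots,a$. Let
$I$ be the set of $(i,j)\in[1,a]\times[1,b]$ such that the entry of $T$ in cell
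$i$ exceeds the entry in cell $-j$. This set determines $T$. The exponent of
$\chi_d$ in $\chi_T$ is the number of points of $I$ on the line $i+j=d$. Since
$T$ is standard, $(i,j)\in I$ implies $(i+1,j-1)\in I$ whenever the latter point
lies in the rectangle. So $I$ meets each such line in a final segment, which is
determined by its cardinality. Hence $\chi_T$ determines $T$.

For $\alpha=[2,2]$ the two characters are $1$ and $\chi_2\neq1$.

Every other diagram contains $[3,2]$ or $[2,2,1]$. In shape $[3,2]$, the
tableaux with rows $125/34$ and $134/25$ both have character $\chi_2\chi_3$. In
shape $[2,2,1]$, the tableaux $13/24/5$ and $12/35/4$ both have character
$\chi_2$. Extend one of these pairs to shape $\alpha$, placing $6,\dots,n$ in
the same way in both tableaux. The new inversions occupy the same pairs of cells
in both, so the two characters remain equal.
\end{proof}

\end{document}
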